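\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bS}{\mathbb S}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\calA}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\frakp}{\mathfrak p}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Splitting the cone points of spherical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the cone points of a spherical metric can be split into clusters with prescribed angles. There is no obstruction except on the sphere, for angles on the boundary of the Mondello--Panov region, where one linear inequality per cluster decides. We also strengthen the splitting theorem of Mazzeo and Zhu in a fixed conformal class, and show that its rigid alternative never occurs. An example on a torus shows that for general splittings the conformal class must be allowed to vary.
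\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact Riemann surface of genus $\gamma$, and let $g$ be a conformal metric of curvature $1$ with cone angles $2\pi\beta_j>0$ at the points of $\frakp=\{p_1,\dots,p_k\}$. The value $\beta_j=1$ is allowed. We ask in which ways the cone points can be broken up. A \emph{splitting} of $\vec\beta$ is a vector $\vec B=(B_{ji})\in\RR_+^K$, divided into clusters of sizes $N_1,\dots,N_k\ge1$, such that
\[
\sum_{i=1}^{N_j}(B_{ji}-1)=\beta_j-1,\qquad j=1,\dots,k .
\]

\begin{definition}
The metric $g$ \emph{splits with angles} $\vec B$ if there are spherical cone metrics $g_n$ on $M$, with angles $2\pi B_{ji}$ at $K$ distinct points $q^n_{ji}\to p_j$, such that $g_n\to g$ smoothly on compact subsets of $M\setminus\frakp$. It \emph{splits conformally} if the $g_n$ can be chosen conformal to $g$.
\end{definition}

Mazzeo and Zhu \cite{MZ} used splitting to overcome the obstruction to deforming $g$. That obstruction is the eigenspace $E_2$ of the Friedrichs Laplacian for the eigenvalue $2$; we write $\ell=\dim E_2$. Their main theorem concerns clusters of exactly $N_j=\max\{[\beta_j],1\}$ points, in which no subfamily of the $B_{ji}-1$ sums to zero. It is a trichotomy. Deformations are unobstructed if $\ell=0$, there is a $(2K-\ell)$-dimensional family of split configurations if $0<\ell<2K$, and $g$ is rigid if $\ell=2K$. Whether the last case occurs is left open there.

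Our main result answers the question for every metric and every splitting. Let $d(\vec B)$ be the $\ell^1$ distance from $\vec B-\vec 1$ to the set of integer vectors with odd coordinate sum.

\begin{theorem}\label{t:main}
Let $g$ be a spherical cone metric and $\vec B$ any splitting of its angles.
\begin{enumerate}
\item[a)] If $\gamma\ge1$ or $d(\vec B)\ne1$, then $g$ splits with angles $\vec B$. Unless all the $B_{ji}$ are integers, the $g_n$ can be chosen with non-coaxial holonomy.
\item[b)] If $\gamma=0$ and $d(\vec B)=1$, then $g$ splits with angles $\vec B$ if and only if
\begin{equation}\label{e:star}
\sum_{i:\,B_{ji}\notin\ZZ}B_{ji}\le\beta_j\qquad\text{for every } j.
\end{equation}
\end{enumerate}
When $\gamma=0$, a metric which splits also splits conformally.
\end{theorem}

The answer thus depends only on the genus and the angles. For example, the football with $\beta_1=\beta_2=\frac52$ does not split with angles $(\frac74,\frac74;\frac54,\frac94)$. Here $\ell=1<2K$, so footballs have to be excluded from the second alternative of \cite{MZ}. (The vanishing lemma in \S8 of that paper assumes $k\ge3$.)

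In positive genus, Theorem \ref{t:main} lets the conformal class move. The next result keeps it fixed.

\begin{theorem}\label{t:conf}
Suppose that $2\gamma-2+k>0$. Put $m_j=[\beta_j]$; alternatively, if no $\beta_j$ is an integer, take any integers $0\le m_j\le\beta_j$ with $\sum m_j>4\gamma-4+k$. Then $\ell\le\sum m_j$.

Let $\vec B$ be a splitting such that, for each $j$, one can select $m_j$ of the numbers $B_{ji}-1$ with no nonempty subfamily summing to zero. Then $g$ splits conformally with angles $\vec B$. The $g_n$ can be chosen so that, near each of them, the conformal spherical metrics with angles $\vec B$ form a smooth manifold of dimension $2K$.
\end{theorem}

In the setting of \cite{MZ} this gives $\ell\le K$. Since $\ell<2K$ also holds for footballs \cite[\S8]{MZ}, the rigid alternative never occurs. The hypothesis on $\vec B$ covers the splittings of \cite{MZ} and allows arbitrarily large clusters. It holds as soon as $2m_j-1$ of the angles in the $j$th cluster differ from $2\pi$. A more precise statement is Theorem \ref{t:precise}. We do not address the polyhomogeneity of these families, which is studied in \cite{MZ}.

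It is natural to hope that Theorem \ref{t:main} holds in a fixed conformal class in every genus. This is false.

\begin{theorem}\label{t:torus}
There is a spherical metric on a torus with $\vec\beta=(\beta,1-\epsilon)$, where $\beta$ is close to $4$ and $\epsilon>0$ is small, which does not split conformally with angles $(\beta;\,1-\frac\epsilon2,1-\frac\epsilon2)$.
\end{theorem}

The plan of the paper is this. In \S2 we recall earlier work and some facts about holonomy. In \S3 we study one cluster. Rescaled, it is a flat cone metric on the plane, and its effect on the holonomy is measured by a residue and a regularized area. The main point is Proposition \ref{p:null}, which produces clusters for which both vanish. Theorem \ref{t:main} is proved in \S4. In \S5 we study $E_2$, and \S6 and \S7 contain the proofs of Theorems \ref{t:conf} and \ref{t:torus}.

\section{Spherical conic metrics}
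For angles below $2\pi$, existence, uniqueness and deformation theory are due to Troyanov \cite{Tr}, Luo and Tian \cite{LT}, and Mazzeo and Weiss \cite{MW}. For larger angles much of what is known comes from the developing map $f$. This is a local isometry from the universal cover of $M\setminus\frakp$ to the unit sphere, equivariant under the holonomy $\varrho:\pi_1(M\setminus\frakp)\to SO(3)$. The metric is \emph{coaxial} if $\varrho$ fixes a nonzero vector. We use the following theorem of Mondello and Panov \cite[Theorem A]{MP}: \emph{a spherical metric on $\bS^2$ with angles $2\pi\vec B$ has $d(\vec B)\ge1$, and it is coaxial if $d(\vec B)=1$.} Eremenko \cite{Er} determined the angles of coaxial metrics on $\bS^2$.

Apart from \cite{MZ}, the closest predecessor of Theorem \ref{t:main} is a surgery in \cite{MP} which splits one cone point into two. It changes the angles slightly, and the error is absorbed by Luo's deformation theorem \cite{Luo} for non-coaxial metrics with non-integer angles. Step 1 of our proof extends that argument; the real difficulty lies with coaxial metrics. The spaces of representations near a coaxial one are studied in \cite{MP2}, and an example of rigidity without splitting is given in \cite{Zhu}. On the spectral side, Xu and Zhu \cite{XZ} showed that coaxial metrics have $\ell\ge1$, and Karpukhin and Zhu \cite{KZ} constructed metrics with $\ell$ large.

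We identify the unit sphere with $\CC\cup\{\infty\}$, carrying the metric $4|d\zeta|^2/(1+|\zeta|^2)^2$. The rotation through $\theta$ about $a$ is denoted $R_a(\theta)$. Near $p_j$ there is a coordinate $z$ in which, up to a rotation, $f=z^{\beta_j}$. If $g$ is coaxial we choose $f$ so that its holonomy fixes $0$ and $\infty$. Every non-integer cone point is then a zero or a pole of $f$. We put $\varepsilon_j=-1$ if $f(p_j)=\infty$, and $\varepsilon_j=1$ otherwise.

\begin{lemma}\label{l:parity}
If $g$ is coaxial, then $\sum\varepsilon_j(\beta_j-1)\in2\ZZ$.
\end{lemma}
\begin{proof}
The form $df/f$ has simple poles, say $n$ of them. The residue at a pole of cone angle $2\pi\beta$ is $\pm\beta$, where $\beta=1$ at a regular point. The residues sum to zero, so the poles contribute $n$ modulo $2$ to our sum. The other cone points are zeros of $df/f$ of order $\beta_j-1$, and contribute $n+2\gamma-2$.
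\end{proof}

We shall use the Ehresmann--Thurston principle in a concrete form. The \emph{average} of nearby points of the sphere, with given weights, is the radial projection of their convex combination in $\RR^3$. Averaging commutes with rotations, so it provides two operations.
\begin{itemize}
\item[(i)] Two nearby maps with the same holonomy can be interpolated using a cutoff function on the surface.
\item[(ii)] Suppose $\varrho_n\to\varrho$, and let the translates of $\chi$ under the deck transformations $\sigma$ form a locally finite partition of unity. The average of the points $\varrho_n(\sigma)f(\sigma^{-1}x)$ with weights $\chi(\sigma^{-1}x)$ is $\varrho_n$-equivariant. It converges smoothly to $f$ on compact sets.
\end{itemize}
Any equivariant immersion pulls the round metric back to a spherical metric.

\section{Splitting cone points -- local theory}
\subsection{Products of rotations}
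Given real numbers $\alpha_1,\dots,\alpha_N$ and $w\in\CC^N$, put
\begin{gather*}
\lambda_i=e^{2\pi\ii\alpha_i},\qquad e_i=\lambda_1\cdots\lambda_{i-1}(1-\lambda_i)w_i,\qquad S_i=e_1+\dots+e_i,\\
H(w)=\frac12\sum_i\sin(2\pi\alpha_i)|w_i|^2-\frac12\,\Im\sum_{i<l}\bar e_ie_l .
\end{gather*}
Let $T_i$ be the Euclidean rotation through $2\pi\alpha_i$ about $w_i$. Then $S_i=T_1\cdots T_i(0)$.

\begin{lemma}\label{l:product}
There are smooth functions $E(\kappa,w,t)\in\CC$ and $\Theta(\kappa,w,t)\in\RR$, defined near $\kappa=0$, with
\[
E(0,w,t)=S_N,\qquad \Theta(0,w,t)=\sum t_i-4H(w),
\]
such that whenever $E(\epsilon^2,w,t)=0$,
\[
\prod_{i=1}^N R_{\epsilon w_i}(2\pi\alpha_i+\epsilon^2t_i)=R_0\Big(2\pi\sum\alpha_i+\epsilon^2\Theta(\epsilon^2,w,t)\Big).
\]
\end{lemma}
\begin{proof}
With $\lambda=e^{\ii\theta}$, the rotation $R_a(\theta)$ is given by the unitary matrix
\begin{equation}\label{e:matrix}
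\frac1{1+|a|^2}\begin{pmatrix}\lambda+|a|^2&(1-\lambda)a\\(1-\lambda)\bar a&1+\lambda|a|^2\end{pmatrix},
\end{equation}
of determinant $\lambda$. The upper right entry of the product is odd in $\epsilon$ and equals $\epsilon S_N+O(\epsilon^3)$; call it $\epsilon E$. The lower right entry is even in $\epsilon$ and equals
\[
D=1+\epsilon^2\Big(\sum(\lambda_i-1)|w_i|^2-\sum_{i<l}\bar e_ie_l\Big)+O(\epsilon^4).
\]
Thus $\arg D=2\epsilon^2H(w)+O(\epsilon^4)$. If $E=0$ the product is diagonal, and it acts as multiplication by its determinant divided by $D^2$.
\end{proof}

Writing $\{x\}$ for the fractional part, set
\[
P=\sum\{\alpha_i\},\qquad Q=\sum\{-\alpha_i\}.
\]
The form $H$ and its signature are familiar from the theory of flat cone spheres \cite{DM,Th,Ve}. We include the short computation.

\begin{lemma}\label{l:sign}
Suppose that no $\alpha_i$ is an integer. On the hyperplane $S_N=0$, the form $H$ has $\lceil Q\rceil-1$ positive and $\lceil P\rceil-1$ negative eigenvalues. Its kernel consists of the constant vectors $w$ if $\sum\alpha_i\in\ZZ$, and is zero otherwise.
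\end{lemma}
\begin{proof}
In the coordinates $e_i$, the first sum in $H$ is $\frac14\sum\cot(\pi\alpha_i)|e_i|^2$. A vector lies in the kernel exactly when
\[
4\,\del H/\del\bar e_i=\cot(\pi\alpha_i)(S_i-S_{i-1})-\ii(S_i+S_{i-1})
\]
has a value $-2\ii c$ independent of $i$. This says that $S_i-c=\lambda_i(S_{i-1}-c)$, that is, $w_i=c$ for all $i$. Then $S_N=c(1-\prod\lambda_i)$, which gives the kernel.

Now replace $\alpha_i$ by $s\{\alpha_i\}$, $0<s\le1$. As a form in $e$, $H$ is positive for small $s$ and strictly decreasing in $s$. It acquires a one-dimensional kernel precisely when $sP\in\ZZ$. This counts the negative eigenvalues, and $P+Q=N$ gives the positive ones.
\end{proof}

\subsection{Flat models}
For the rest of this section we fix one cluster $B_1,\dots,B_N$ with $\sum(B_i-1)=\beta-1$, and take $\alpha_i=B_i$. A \emph{flat model} consists of distinct points $z_1,\dots,z_N\in\CC$ and a primitive $F$ of
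\[
\beta\prod(z-z_i)^{B_i-1}\,dz,
\]
on the branch with $F\sim z^\beta$ along the positive real axis. Join a base point far out on this axis to the $z_i$ by disjoint arcs, chosen so that the product of the corresponding loops is a large counterclockwise circle. The \emph{centre} $w_i$ is the value of $F$ at the end of the $i$th arc. The holonomy of the $i$th loop is $T_i$.

Any flat cone metric on the plane whose end is that of a Euclidean cone arises in this way. Indeed, it is conformal to $\CC$, and its developing map satisfies $F''/F'=\sum(B_i-1)/(z-z_i)$.

A model is \emph{balanced} if $S_N=0$. For $\beta\notin\ZZ$ this is achieved by a unique choice of the additive constant in $F$. For $\beta\in\ZZ$, the number $S_N=\oint dF$ is a translation invariant homogeneous polynomial of degree $\beta$ in the $z_i$, which we call the \emph{residue}. If the $z_i$ occupy exactly two positions, and $b$ is the sum of the $B_i-1$ at either one, then
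\begin{equation}\label{e:binom}
\text{the residue is a nonzero multiple of }\tbinom b\beta .
\end{equation}
The \emph{regularized area} of a balanced model is
\[
\calA=\int_{|z|<L}|F'|^2\,dx\,dy-\frac1{2\ii}\oint_{|z|=L}\bar F\,dF .
\]
By Stokes' theorem, the circle can be replaced by any simple closed curve around all the $z_i$. The area depends only on the $z_i$. It is translation invariant, and is multiplied by $|a|^{2\beta}$ when the $z_i$ are multiplied by $a$.

\begin{lemma}\label{l:area}
For a balanced model, $\calA=H(w)$. If $N\ge2$ and no $B_i$ is an integer, then the centres of a flat model are not all equal.
\end{lemma}
\begin{proof}
Multiply $F$ by a radial cutoff which is $1$ for $|z|\le L$ and $0$ near the circle through the base point. The new map is still equivariant, and its total signed area is $\calA$. Cut along the arcs. The two sides of the $i$th arc are mapped to curves joining $w_i'=S_{i-1}+\lambda_1\cdots\lambda_{i-1}w_i$ to $S_{i-1}$ and to $S_i$. These curves differ by a rotation about $w_i'$, so together they contribute $-\frac12\Im(\bar w'_ie_i)$ to $\frac12\Im\oint\bar F\,dF$. The sum of these terms is $H(w)$.

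If all centres were equal to $c$, then $(F-c)\prod(z-z_i)^{-B_i}$ would be a nonzero entire function of size $O(|z|^{1-N})$.
\end{proof}

To \emph{merge} $B_i$ and $B_l$ is to replace them by $B_i+B_l-1$; this is permitted when the result is positive. A \emph{coarsening} is the result of a sequence of merges. We call a cluster \emph{indefinite} if $P>1$ and $Q>1$.

\begin{proposition}\label{p:null}
An indefinite cluster has a coarsening without integer entries for which one of the following holds:
\begin{itemize}
\item[i)] it has at least three entries and a balanced flat model with $\calA=0$;
\item[ii)] it has three entries, or four entries with $\beta\in\ZZ$, and two of them merge to a positive integer.
\end{itemize}
\end{proposition}
\begin{proof}
Pass to an indefinite coarsening with $N$ minimal, and put $x_i=\{B_i\}$. An integer entry could be merged with any other without changing $P$ or $Q$. So there is none, and $P+Q=N$. A merge lowers each of $P,Q$ by at most $1$. It preserves $P$ if $x_i+x_l<1$, and it preserves $Q$ if $x_i+x_l>1$.

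Some merge is always permitted: either some $B_i>1$, or else $B_1+B_2-1\ge\beta$. Hence $P$ and $Q$ do not both exceed $2$. If $Q\le2<P$, then the two largest $x_i$ have sum greater than $1$, and merging them contradicts minimality. Two cases remain.

\medskip
\noindent\textbf{Case 1: $P\le2<Q$.} Here $N\ge4$, and $N\ge5$ if $P=2$. Since $\sum B_i=\beta+N-1>P$, we may assume $B_1>1$. By minimality, $x_i+x_l\ge1$ for all $l\neq i$ whenever $B_i>1$. Any four of the $x_i$ have sum less than $2$. It follows that $x_i+x_l<1$ for distinct $i,l\ge2$, and therefore $B_i=x_i$ for $i\ge2$.

We build a model by hand. For $x,\theta\in(0,1)$ put $v=e^{\ii\pi\theta}$ and $u=\sin\pi(x-\theta)/\sin\pi x$. Consider the plane region which contains $(u,\infty)$ and is bounded by the segments $[u,v]$, $[u,\bar v]$ and the rays $v[1,\infty)$, $\bar v[1,\infty)$. Glue the two segments together. The resulting piece has cone angle $2\pi x$ at $u$, and boundary angle $2\pi(1+\theta-x)$ at $v\sim\bar v$. Its area exceeds that of the sector $|\arg\zeta|<\pi\theta$ by $-u\sin\pi\theta$.

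Choose $\theta_2,\dots,\theta_N>0$ with sum $P-1$. Take the pieces with parameters $(x_i,\theta_i)$, together with $\beta-P+1$ planes slit along $[1,\infty)$; this number is a nonnegative integer. Glue them all cyclically along the rays. The end is that of a cone of angle $2\pi\beta$. The common endpoint of the rays has angle $2\pi(N-1+\beta-\sum_{i\ge2}x_i)=2\pi B_1$. So this is a balanced model, and
\[
\calA=\sum_{i\ge2}\frac{\sin\pi\theta_i\,\sin\pi(\theta_i-x_i)}{\sin\pi x_i}.
\]
Since $\sum_{i\ge2}x_i>P-1$, we can take $\theta_i<x_i$ for all $i$, and then $\calA<0$.

If $P=2$, we can also take $\theta_2>x_2$, $\theta_3>x_3$ and the other $\theta_i$ very small, and then $\calA>0$. So $\calA$ vanishes for some $\theta$. If $P<2$, then $\beta\notin\ZZ$, and $\calA$ is continuous on the connected space of all configurations. It tends to $+\infty$ as $z_2\to z_3$, by Fatou's lemma, because $B_2+B_3<1$. Again it has a zero.

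\medskip
\noindent\textbf{Case 2: $P,Q\le2$.} Now $N=3$ and $\beta\notin\ZZ$, or $N=4$ and $\beta\in\ZZ$. In both cases $H$ has one positive and one negative eigenvalue. Assume that i) and ii) both fail.

Consider configurations in which not all $z_i$ are equal, modulo translations and complex dilations. They form a projective space $\mathbb P^{N-2}$. Let $\Gamma$ be all of $\mathbb P^1$ if $N=3$, and the curve in $\mathbb P^2$ on which the residue vanishes if $N=4$. In the latter case $\Gamma$ contains no configuration with only two positions, by \eqref{e:binom} and the failure of ii). In particular it contains none of the lines $z_i=z_l$. So in both cases collisions occur at finitely many points of $\Gamma$, and at each of them exactly one pair collides.

Let $z_i,z_l$ be such a pair. The boundary term in $\calA$ is continuous at the collision. If $B_i+B_l\le1$, then $\calA\to+\infty$. Otherwise $|F'|^2$ is uniformly integrable, and $\calA$ tends to the area of the merged model. That model has no integer entries and its form $H$ has rank one. Its area is therefore nonzero, by Lemmas \ref{l:sign} and \ref{l:area}. Since $\Gamma$ is compact,
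\[
|\calA|\ge c\max|z_i-z_l|^{2\beta}
\]
over $\Gamma$, for some $c>0$.

Take the normalization of a component of $\Gamma$, remove the collisions, and set $z_1=0$, $z_2=1$. We obtain a compact Riemann surface with finitely many punctures, on which $\log|\calA|$ is bounded below and unbounded above. The centres are locally holomorphic functions. So locally $|\calA|=|\Pi_1|^2-|\Pi_2|^2$ with $\Pi_1,\Pi_2$ holomorphic, and
\[
\log|\calA|=\log|\Pi_1|^2+\log\big(1-|\Pi_2/\Pi_1|^2\big)
\]
is superharmonic. On such a surface a superharmonic function which is bounded below is constant. This is a contradiction.
\end{proof}

\subsection{From flat models to spherical discs}
Let $D=\{|z|<r_0\}$, $r_0<1$, carry the metric with developing map $z^\beta$. A \emph{filling} is a sequence of spherical cone metrics on $D$, with angles $2\pi B_i$ at distinct points tending to $0$, together with developing maps which converge to $z^\beta$ smoothly on compact subsets of the universal cover of $D\setminus\{0\}$. Their holonomies $C_n$ along $\del D$ converge to $R_0(2\pi\beta)$. We call such a sequence $C_n$ \emph{attainable}; finitely many terms may always be discarded. Attainability is preserved under conjugation by rotations tending to the identity.

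The next lemma regenerates spherical structures from a Euclidean one, in the spirit of \cite{Po}.

\begin{lemma}\label{l:fill}
Let $w$ be the vector of centres of a flat model. If $w^n\to w$ and $\epsilon_n\to0^+$, then $C_n=\prod R_{\epsilon_nw^n_i}(2\pi B_i)$ is attainable. If two non-integer entries have different centres, the metrics of the filling are non-coaxial.
\end{lemma}
\begin{proof}
Use the coordinate $\zeta/\epsilon_n$ on the sphere. In it the $i$th factor of $C_n$ converges to $T_i$, and averaging converges smoothly to ordinary convex combination. Fix a large $L$. Operation (ii) gives maps $F_n\to F$ over compact subsets of $\{|z|\le2L\}\setminus\{z_i\}$, whose holonomy is generated by these factors.

Near $z_i$, use (i) to join $F_n$ to $U_n\circ(F-w_i)$. Here $U_n$ is a rotation of the sphere which, in the rescaled coordinate, takes $0$ to $w_i^n$ and converges to a translation. For large $n$ we obtain an immersion with a cone point of angle $2\pi B_i$ at $z_i$.

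On the annulus $L\le|z|\le r_0\epsilon_n^{-1/\beta}$, apply (ii) to $\epsilon_nz^\beta$, with weights depending only on $\arg z$. This gives a map $G_n$ with holonomy $C_n$. Since $C_n=R_0(2\pi\beta)+O(\epsilon_n)$, for $0\le\arg z\le2\pi$ we have
\[
G_n=\epsilon_nz^\beta(1+\eta),\qquad|\eta|+|z||d\eta|=O(L^{-\beta}),
\]
uniformly in $n$. On $L\le|z|\le2L$ the map $\epsilon_nF_n$ has the same form, with $|\eta|+|z||d\eta|$ as small as we like if $L$ and then $n$ are large. So does the interpolation (i) between the two maps. Every map of this form is an immersion.

Finally, use $\epsilon_n^{1/\beta}z$ as the coordinate on $D$. Then $G_n\to z^\beta$ away from $0$. The last assertion holds because the holonomy contains nontrivial rotations with different axes.
\end{proof}

\begin{proposition}\label{p:attain}
The following sequences are attainable by non-coaxial fillings.
\begin{itemize}
\item[a)] If $\beta\in\ZZ$ and some $B_i\notin\ZZ$: any sequence $\exp(t_nY+o(t_n))$ with $t_n\to0^+$, where $Y\ne0$ is an infinitesimal rotation whose axis is orthogonal to the axis through $0$.
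\item[b)] If no $B_i$ is an integer and $Q<1<P$: the sequence $R_0(2\pi\beta+t_n)$, for any $t_n\to0^+$. If instead $P<1<Q$: the same with $t_n\to0^-$.
\item[c)] If no $B_i$ is an integer, $N\ge2$, and a balanced model has $\calA=0$: the constant sequence $R_0(2\pi\beta)$.
\end{itemize}
\end{proposition}
\begin{proof}
a) By \eqref{e:binom} the residue is not identically zero. By homogeneity it takes every nonzero value at some configuration of distinct points. The non-integer centres are then not all equal. By \eqref{e:matrix},
\[
\prod R_{\epsilon w_i}(2\pi B_i)=\exp\left(\epsilon\begin{pmatrix}0&S_N\\-\bar S_N&0\end{pmatrix}+O(\epsilon^2)\right),
\]
and we choose the model so that this matrix is $Y$. Choose $\epsilon_n$ to match the angle of the given rotation. A conjugation tending to the identity then matches the axis.

b) Take any balanced model. In the first case $H(w)<0$, by Lemmas \ref{l:sign} and \ref{l:area}. Solve $E(\epsilon^2,w(\epsilon),0)=0$ with $w(0)=w$. By Lemma \ref{l:product} the product is $R_0(2\pi\beta-4\epsilon^2H(w)+o(\epsilon^2))$. The increment is continuous in $\epsilon$, so it takes every small positive value. The second case is the same with $H(w)>0$.

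c) The vector $w$ is not constant, so it is not in the kernel of $H$. Thus $(S_N,H)$ is a submersion at $w$, and the equations $E=\Theta=0$, with $t=0$, have solutions $w(\epsilon)\to w$.
\end{proof}

\section{Splitting cone points -- global theory}
Choose standard generators of $\pi_1(M\setminus\frakp)$, with holonomies satisfying
\begin{equation}\label{e:relation}
[X_1,X_1']\cdots[X_\gamma,X_\gamma']\,C_1\cdots C_k=I .
\end{equation}
The $j$th peripheral generator singles out a branch of $f$ near $p_j$. We transport the notion of attainability to that branch by a rotation.

\begin{lemma}\label{l:glue}
Suppose that a sequence of solutions of \eqref{e:relation} converges to the holonomy of $g$, and that each sequence $C_{j,n}$ is attainable for the $j$th cluster. Then $g$ splits with angles $\vec B$. If these representations, or the metrics of one of the fillings, are non-coaxial, then so are the $g_n$.
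\end{lemma}
\begin{proof}
Apply (ii) to $f$ outside small discs around the $p_j$. On a fixed annulus around $p_j$, the resulting map and the developing map of the filling have the same holonomy, and both converge to $f$. Join them by (i). The joined maps converge to $f$ on the annulus, so they are immersions there for large $n$.
\end{proof}

Let $\Phi$ be the left side of \eqref{e:relation}, as a function of the $X_i,X_i'$ and of the $C_j$, each $C_j$ ranging over its conjugacy class. At the holonomy of $g$,
\begin{equation}\label{e:image}
\operatorname{im}d\Phi=\{\text{vectors fixed by }\varrho\}^\perp\subset\mathfrak{so}(3)=\RR^3 .
\end{equation}
This is standard \cite{Go,MP2}. Each factor contributes the orthogonal complement of the vectors fixed by the generators in it, rotated by the product of the preceding factors, and one argues from left to right.

\begin{proof}[Proof of Theorem \ref{t:main}]
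By a diagonal argument, splittings can be performed in succession.

\medskip
\noindent\textbf{Step 1: Non-coaxial metrics.} Lemma \ref{l:fill} gives an attainable sequence for each cluster. If $g$ is non-coaxial, $\Phi$ is a submersion. By the implicit function theorem, \eqref{e:relation} can be restored by small conjugations of these sequences and small changes of the $X_i,X_i'$. So $g$ splits with any angles, and the $g_n$ are non-coaxial.

Consequently, to split a coaxial metric into non-coaxial ones, it is enough to do so after coarsening the clusters. In particular we may leave some points unsplit.

\medskip
\noindent\textbf{Step 2: Condition \eqref{e:star} is sufficient, in any genus.} Consider one cluster. The difference between the two sides of \eqref{e:star} is a nonnegative integer. Append that many ones to the list of non-integer entries, and call the resulting list $c_1,\dots,c_m$. Then $\sum c_i=\beta_j$, and $m-1$ is the sum of the $B_{ji}-1$ over the integer entries.

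Take Euclidean cones of angles $2\pi c_i$. Slit each along a radial ray starting at distance $1$ from the vertex, and glue them cyclically; compare the glued footballs of \cite{Er,Zhu}. This gives a flat model with the required non-integer angles, all with centre $0$, and one further point of angle $2\pi m$. By Lemmas \ref{l:fill} and \ref{l:glue}, $g$ splits accordingly, with unchanged holonomy. The point of angle $2\pi m$ can then be split into the integer entries using any flat model, since all the rotations involved are trivial.

From now on $g$ is coaxial and some $B_{ji}$ is not an integer. In Steps 3--5 we show that $g$ splits into non-coaxial metrics unless $\gamma=0$ and $d(\vec B)=1$. Call a cluster \emph{mixed} if $\beta_j\in\ZZ$ but some $B_{ji}\notin\ZZ$.

\medskip
\noindent\textbf{Step 3: Mixed clusters.} Let the $k$th cluster be mixed. Proposition \ref{p:attain}a) and Lemma \ref{l:glue} apply in three situations.
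\begin{itemize}
\item The holonomy is nontrivial. Choose $Y\ne0$ orthogonal to its axis and to $f(p_k)$. By \eqref{e:image} there is a curve along which $\Phi=\exp(-tY+o(t))$. Replace $C_k=I$ by $\Phi^{-1}$.
\item The holonomy is trivial and $\gamma\ge1$. Choose $Y\ne0$ orthogonal to $f(p_k)$, and write $-Y=[U,U']$. Take $X_1=\exp\sqrt t\,U$, $X_1'=\exp\sqrt t\,U'$ and $C_k=[X_1,X_1']^{-1}$.
\item The holonomy is trivial and the $j$th cluster is also mixed, $j\ne k$. Choose $Y\ne0$ orthogonal to $f(p_j)$ and $f(p_k)$, and take $C_j=C_k^{-1}=\exp tY$.
\end{itemize}

\noindent\textbf{Step 4: Indefinite clusters.} If some cluster is indefinite, coarsen it as in Proposition \ref{p:null}. In case i), use Proposition \ref{p:attain}c) and keep the representation unchanged.

In case ii), say $B_1+B_2-1=m$ is a positive integer. If $N=3$, or if $N=4$ and $m\ge2$, then the cluster obtained by merging this pair satisfies \eqref{e:star}. Split $g$ accordingly by Step 2. The new metrics have nontrivial holonomy, and $(B_1,B_2)$ is a mixed cluster for them. If $N=4$ and $m=1$, first split $p_j$ with the integer entries $(1,\beta_j)$. Then $(B_1,B_2)$ and $(B_3,B_4)$ are two mixed clusters. In both situations Step 3 applies.

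\medskip
\noindent\textbf{Step 5: The remaining cases.} Now no cluster is indefinite. The numbers
\[
P_*=\sum_{j,i}\{\varepsilon_jB_{ji}\},\qquad Q_*=\sum_{j,i}\{-\varepsilon_jB_{ji}\}
\]
are positive integers, by Lemma \ref{l:parity}. If $P_*=1$, the integer vector with entries $\varepsilon_j[\varepsilon_j(B_{ji}-1)]$ is at distance $1$ from $\vec B-\vec1$. Its coordinate sum is odd, again by Lemma \ref{l:parity}. Distinct odd vectors are at distance at least $2$ from one another, so $d(\vec B)=1$. Reversing the signs gives the same conclusion if $Q_*=1$.

Suppose there is a mixed cluster and Step 3 does not apply. Then $\gamma=0$, and this cluster contains all the non-integer entries. It is not indefinite, so $P_*=1$ or $Q_*=1$, and we are in the excluded case.

So assume there is no mixed cluster. Then $J=\{j:\beta_j\notin\ZZ\}$ is not empty. If $\gamma\ge1$, replace the commuting pair $X_1,X_1'$ by a nearby pair of rotations, not both trivial, about a slightly different axis. This preserves \eqref{e:relation} and makes the representation non-coaxial.

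It remains to treat $\gamma=0$ with $P_*,Q_*\ge2$. In each cluster with $j\in J$, merge the integer entries into a non-integer one. Leave the other points unsplit. We look for a solution of \eqref{e:relation} of the form
\[
C_j=R_{\epsilon w_j}(2\pi\varepsilon_j\beta_j+\epsilon^2t_j),\qquad j\in J .
\]
By Proposition \ref{p:attain}b), we may use $t_j>0$ if $\sum_i\{\varepsilon_jB_{ji}\}>1$, and $t_j<0$ if $\sum_i\{-\varepsilon_jB_{ji}\}>1$. No cluster allows both signs. We may always use $t_j=0$, by leaving $p_j$ unsplit. By Lemma \ref{l:product}, with $\alpha_j=\varepsilon_j\beta_j$, we must solve $E=\Theta=0$. At $\epsilon=0$ these equations read
\begin{equation}\label{e:limit}
\sum e_j=0,\qquad\sum t_j-4H(w)=0 .
\end{equation}
If no positive $t_j$ is allowed, then $\sum\{\alpha_j\}=P_*\ge2$, and $-H$ takes positive values on $\sum e_j=0$ by Lemma \ref{l:sign}. Likewise, either a negative $t_j$ is allowed or $-H$ takes negative values there. Hence \eqref{e:limit} has an allowed solution in which some $t_j\ne0$ or $w$ is not constant.

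At such a solution the system is a submersion in $w$ and the nonzero $t_j$. So the solution persists for small $\epsilon>0$. Either one of the fillings or the representation itself is non-coaxial, and Lemma \ref{l:glue} applies. This proves a) and the sufficiency in b).

\medskip
\noindent\textbf{Step 6: Conformality when $\gamma=0$.} Let $\Psi_n:M\to M$ be the conformal map from the structure of $g_n$ to that of $g$ which fixes three chosen points outside $\frakp$. Its dilatation tends to $1$ on compact subsets of $M\setminus\frakp$. By the compactness of normalized quasiconformal embeddings \cite[II.5]{LV}, every subsequence has a limit which is injective and holomorphic on $M\setminus\frakp$. Such a limit is the identity. The convergence is smooth by elliptic regularity. Since $\Psi_n$ converges to the identity on small circles around $p_j$, also $\Psi_n(q_{ji}^n)\to p_j$. So we may replace $g_n$ by $(\Psi_n)_*g_n$.

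\medskip
\noindent\textbf{Step 7: Necessity in b).} Let $\gamma=0$ and $d(\vec B)=1$, and suppose that $g$ splits conformally. By the theorem of Mondello and Panov, the $g_n$ have developing maps $f_n$ whose holonomy fixes $0$ and $\infty$. A subsequence converges to such a developing map $f$ of $g$. Fix $j$. Inverting all the maps if necessary, assume $|f(p_j)|\le1$.

Let $c=\min\{1,B_{j1},\dots,B_{jN_j}\}$. Choose a disc $D$ around $p_j$, of $g$-area less than $4\pi c/5$, such that $0<|f|<2$ on $\overline D\setminus\{p_j\}$. The total areas of $g_n$ and $g$ agree by Gauss--Bonnet. By Fatou's lemma on $M\setminus D$, the $g_n$-area of $D$ is less than $4\pi c/5$ for large $n$.

The area form of $g_n$ is the differential of
\[
\Big(\frac25-\frac2{1+|f_n|^2}\Big)\,d\arg f_n .
\]
So the area of $D\cap\{|f_n|>2\}$ is $4\pi/5$ times the sum of the exponents of the poles of $f_n$ in $D$. Each exponent is at least $c$, so there are no poles. All non-integer cone points in $D$ are therefore zeros of $f_n$, and
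\[
\sum_{i:\,B_{ji}\notin\ZZ}B_{ji}\le\frac1{2\pi\ii}\oint_{\del D}\frac{df_n}{f_n}\longrightarrow\frac1{2\pi\ii}\oint_{\del D}\frac{df}f\le\beta_j .\qedhere
\]
\end{proof}

\section{The linearized Liouville operator}
Our Laplacians are nonnegative. Write $g=\rho h$, where $h$ is a smooth conformal metric equal to $|dz|^2$ near each $p_j$, in the coordinate of \S2. There
\[
\rho=4\beta_j^2|z|^{2\beta_j-2}(1+|z|^{2\beta_j})^{-2}.
\]
For $p>1$ close to $1$, the operator $\Delta_h-2\rho:W^{2,p}\to L^p$ is Fredholm. Its kernel is $E_2$, and its range is the annihilator of $E_2$.

\subsection{The Hessian of an eigenfunction}
Separation of variables shows that near $p_j$, with $z=re^{\ii\theta}$, any $\phi\in E_2\otimes\CC$ has the form
\begin{equation}\label{e:modes}
\phi=\sum_{l\in\ZZ}a_{jl}(\phi)\,r^{|l|}e^{\ii l\theta}\Big(1-\frac{2\beta_j}{|l|+\beta_j}\,\frac{r^{2\beta_j}}{1+r^{2\beta_j}}\Big).
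\end{equation}
In any coordinate with $g=\rho|dz|^2$, the $(2,0)$ part of the Hessian is
\[
q_\phi=\big(\phi_{zz}-(\log\rho)_z\phi_z\big)\,dz^2 .
\]
As is well known, it is holomorphic on $M\setminus\frakp$; this follows from $\phi_{z\bar z}=-\rho\phi/2$ and $(\log\rho)_{z\bar z}=-\rho/2$. The $l$th mode of $\phi$ thus contributes a multiple of $z^{l-2}$, of size $O(r^{|l|-2})$. Comparing leading terms gives
\begin{equation}\label{e:q}
q_\phi=\sum_{l\ge1}l(l-\beta_j)\,a_{jl}(\phi)\,z^{l-2}\,dz^2 .
\end{equation}
If $\phi$ is real and $q_\phi=0$, then $\nabla^2\phi=-\phi g$. In that case $\phi f+df(\nabla\phi)\in\RR^3$ is a constant vector, fixed by the holonomy. So \emph{for non-coaxial $g$, the map $\phi\mapsto q_\phi$ is injective on $E_2$.}

The next lemma is a Bochner argument of the kind used in \cite{XZ}. The vanishing lemma of \cite{MZ} assumes that the coefficients of both $z^l$ and $\bar z^l$ vanish. We need only half of them, for complex $\phi$, and this halves the bound on $\ell$.

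\begin{lemma}\label{l:bochner}
Let $2\gamma-2+k>0$ and $\phi\in E_2\otimes\CC$. If no $\beta_j$ is an integer and $q_\phi=0$, then $\phi=0$. If the $m_j$ are as in Theorem \ref{t:conf} and $a_{jl}(\phi)=0$ for all $j$ and $1\le l\le m_j$, then $\phi=0$. In particular $\ell\le\sum m_j$.
\end{lemma}
\begin{proof}
We begin with the second assertion for $m_j=[\beta_j]$. The vector field $\xi=\rho^{-1}\overline{\phi_z}\,\del_z$ satisfies $\xi_{\bar z}=\rho^{-1}\bar q_\phi$. By Stokes' theorem, the integral of $\rho^{-1}|q_\phi|^2$ outside the discs $|z|<r$ is a constant times the sum of the integrals $\oint_{|z|=r}q_\phi\xi$. By \eqref{e:q} and orthogonality, only the modes $l>\beta_j$ contribute to these. They are therefore $O(r^{2([\beta_j]+1-\beta_j)})$ and tend to zero.

Hence $q_\phi=0$, all $a_{jl}$ with $l\ge1$ vanish, and $\xi$ is holomorphic on $M\setminus\frakp$. A mode $l\le0$ of $\phi$ contributes a multiple of $z^{1-l}\del_z$ to $\xi$, so $\xi$ vanishes at every $p_j$. Since $k>2-2\gamma$, we get $\xi=0$. Then $\phi_z=0$ and $2\phi=\Delta_g\phi=0$.

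If no $\beta_j$ is an integer and $q_\phi=0$, then \eqref{e:q} puts us in the case just treated. This proves the first assertion. For the alternative choice of the $m_j$, the order of $q_\phi$ at $p_j$ is at least $m_j-1$. These orders add up to more than $4\gamma-4$, so $q_\phi=0$.
\end{proof}

\subsection{Smooth points of the solution space}
Let $g(y)$ be a smooth finite-dimensional family of metrics which agree with $g=g(0)$ near $\frakp$. The metric $e^{2u}g(y)$ is spherical when $\Delta_{g(y)}u+K_{g(y)}-e^{2u}=0$. Multiplied by the area density, the left side is a smooth $L^p$-valued function of $y$ and $u\in W^{2,p}$. The formula for the variation of curvature gives, for $\phi\in E_2$,
\begin{equation}\label{e:pair}
\int\phi\,\dot K\,dA_g=\frac12\int\langle\nabla^2\phi+\phi g,\dot g\rangle\,dA_g=\int\langle\Re q_\phi,\dot g\rangle\,dA_g .
\end{equation}
Suppose no nonzero $\phi$ makes this vanish for all $\dot g$ tangent to the family. Then the full linearization is onto, and the solutions $(u,y)$ form a manifold of the same dimension as the family.

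\begin{lemma}\label{l:smooth}
Suppose that $q_\phi$ has a pole for every nonzero $\phi\in E_2$. Then the conformal spherical metrics near $g$ with the same angles form a smooth manifold of dimension $2k$.
\end{lemma}
\begin{proof}
Take diffeomorphisms $\Psi_y$, $y\in\CC^k$, equal to $z\mapsto z+y_j$ near $p_j$, and choose $g(y)$ conformal to $\Psi_y^*h$. If $\xi$ is the vector field generating a direction $y$, then \eqref{e:pair} is a nonzero constant times $\Re\int q_\phi\,\xi_{\bar z}$. By Stokes' theorem this is a nonzero constant times $\Re\sum y_j\operatorname{Res}_{p_j}(q_\phi/dz)$.
\end{proof}

\begin{remark}
On $\bS^2$ there are no holomorphic quadratic differentials, so the lemma applies to all the non-coaxial metrics produced by Theorem \ref{t:main}a).
\end{remark}

\section{The solution space in a fixed conformal class}
Assume the hypotheses of Theorem \ref{t:conf}, and put $b_{ji}=B_{ji}-1$ and $m=\sum m_j$. As in \cite[\S6]{MZ}, we describe a cluster by its weighted power sums. For $s\in E_2$, let $V_s$ be the set of $A=(A_{jl})_{1\le l\le m_j}\in\CC^m$ such that
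\[
2\pi\,\Re\sum_{j,l}a_{jl}(\phi)A_{jl}=\int_M\phi s^2\,dA_g\qquad\text{for all }\phi\in E_2 .
\]
The left side is, up to normalization, the pairing of \cite[\S8]{MZ}, and the solutions considered there correspond to $s=0$. The following result, together with Lemma \ref{l:bochner}, implies Theorem \ref{t:conf}.

\begin{theorem}\label{t:precise}
The set $V_s$ is a real affine space of dimension $2m-\ell\ge m$. The points $A^0$ with $A^0_{jm_j}\ne0$ whenever $m_j\geq1$ are dense in it. For each such $A^0$ and all small $t>0$, there is a conformal spherical metric $g_t$ with angles $\vec B$ at distinct points $z_{ji}\to0$ such that
\[
\sum_ib_{ji}z_{ji}^l=tA^0_{jl}+o(t)\quad(1\le l\le m_j),\qquad g_t=e^{2\sqrt t\,s+O(t)}g ,
\]
the latter on compact subsets of $M\setminus\frakp$. Each $g_t$ satisfies the hypothesis of Lemma \ref{l:smooth}.
\end{theorem}
\begin{proof}
By Lemma \ref{l:bochner}, the map $a=(a_{jl}):E_2\otimes\CC\to\CC^m$ is injective. This gives the dimension of $V_s$. Suppose that a coordinate $A_{jl}$ were constant on $V_s$. Its real and imaginary parts would then be among the defining functionals. So there would be nonzero $\phi_1,\phi_2\in E_2$ with $a(\phi_2)=-\ii\,a(\phi_1)$, contradicting injectivity. This proves the density.

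\medskip
\noindent\textbf{Step 1: The configurations.} Fix a cluster with $m_j\ge1$, list the selected entries first, and write $\sigma_l(\zeta)=\sum_ib_{ji}\zeta_i^l$. For the moment put $\zeta_i=0$ for $i>m_j$. The homogeneous equations $\sigma_1=\dots=\sigma_{m_j-1}=0$ have a nonzero solution. If it took fewer than $m_j$ distinct nonzero values, the Vandermonde determinant would force a subfamily of the selected $b_{ji}$ to sum to zero. So $\zeta_1,\dots,\zeta_{m_j}$ are distinct and nonzero. For the same reason $\sigma_{m_j}\ne0$, and the Jacobian of $(\sigma_1,\dots,\sigma_{m_j})$ in these variables is invertible.

By the implicit function theorem we can move the remaining $\zeta_i$ to distinct positions without changing these sums. Rescale so that $\sigma_{m_j}=A^0_{jm_j}$. For $A$ near $A^0$ and $r_j=t^{1/m_j}$ small, solve $\sigma_l(\zeta)=r_j^{m_j-l}A_{jl}$ near this configuration, and put $z_{ji}=r_j\zeta_i$. Then $\sum_ib_{ji}z_{ji}^l=tA_{jl}$ for $l\le m_j$. The points lie in $|z|\le Cr_j$, at mutual distances at least $r_j/C$.

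If $m_j=0$, put $z_{ji}=r_j\zeta_i$, with any fixed distinct $\zeta_i$ and with $r_j$ a high power of $t$.

\medskip
\noindent\textbf{Step 2: Solving the equation.} With a fixed cutoff $\chi$, define near each $p_j$
\[
v=\chi\sum_ib_{ji}\log|1-z_{ji}/z|,\qquad\dot v=-\chi\,\Re\sum_{l=1}^{m_j}\frac{A_{jl}}{l\,z^l}.
\]
Below, $\Delta_hv$ and $\Delta_h\dot v$ are computed away from the singular points, so they are smooth and supported where $d\chi\ne0$. The metric $e^{2v+2u}g$ is spherical with the required angles if $u\in W^{2,p}$ satisfies
\begin{equation}\label{e:liouville}
\Delta_hu+\Delta_hv+\rho-\rho e^{2v+2u}=0 .
\end{equation}

We have $\Delta_hv=t\Delta_h\dot v+o(t)$. We claim that, for $p$ close to $1$ and uniformly in $A$,
\[
\rho(e^{2v}-1)=2t\rho\dot v+o(t)\quad\text{in }L^p .
\]
Let $m_j\ge1$. On $|z|\le2Cr_j$ the left side has norm $O(r_j^{2\beta_j-2+2/p})$, which is $o(t)$ because $m_j<2\beta_j$. Outside this disc, $|v|\le C't|z|^{-m_j}$ is bounded and $v/t\to\dot v$. Dominated convergence applies there, since $|z|^{2\beta_j-2-m_j}\in L^p$. A cluster with $m_j=0$ contributes $O(r_j^\delta)$ for some $\delta>0$, which is $o(t)$ by the choice of $r_j$.

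Substitute $u=\sqrt t\,s+tu'$ in \eqref{e:liouville} and divide by $t$. The left side and its derivative in $u'$ extend continuously to $t=0$, where the left side becomes
\begin{equation}\label{e:lin}
(\Delta_h-2\rho)u'+(\Delta_h\dot v-2\rho\dot v)-2\rho s^2 .
\end{equation}
By the implicit function theorem we can solve modulo a complement of the range of $\Delta_h-2\rho$. The solution $u'$ lies in a complement of $E_2$ and is continuous in $(t,A)$.

The $\ell$ remaining equations are obtained by pairing with $\phi\in E_2$. By Green's formula and \eqref{e:modes},
\begin{align*}
\int\phi\,(\Delta_h\dot v-2\rho\dot v)\,dA_h&=\sum_j\lim_{r\to0}\oint_{|z|=r}(\phi\,\del_r\dot v-\dot v\,\del_r\phi)\,r\,d\theta\\
&=4\pi\,\Re\sum_{j,l} a_{jl}(\phi)A_{jl}.
\end{align*}
So, by \eqref{e:lin}, these equations converge uniformly as $t\to0$ to a surjective affine map with zero set $V_s$. Brouwer degree on small $\ell$-dimensional balls through $A^0$, transverse to $V_s$, gives solutions $A(t)\to A^0$. These define $g_t=\rho_th$, and $\rho_t\to\rho$ in $L^p$.

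\medskip
\noindent\textbf{Step 3: Smoothness.} Suppose that along a sequence $t\to0$ there are $\phi_t\in E_2(g_t)$ with $\sup|\phi_t|=1$ and with $q_{\phi_t}$ free of poles. They are bounded in $W^{2,p}$, so a subsequence converges uniformly to some $\phi\in E_2\setminus\{0\}$. Fix $j$ with $m_j\ge1$, and write $r=r_j$ and $\beta=\beta_j\ge1$. The Cauchy--Pompeiu formula on a small fixed disc gives
\[
\del_z\phi_t(z)=\frac1{2\pi\ii}\oint_{|w|=r_0}\frac{\del_w\phi_t}{w-z}\,dw+\frac1{2\pi}\int_{|w|<r_0}\frac{\rho_t\phi_t}{w-z}\,dA_h .
\]
Let $\eta_t$ be the right side with the disc $|w|<3Cr$ omitted from the last integral. It is holomorphic for $|z|<3Cr$. For $1\le l\le m_j$ the function $|w|^{2\beta-2-l}$ is integrable. So dominated convergence gives, uniformly on $|z|\le2Cr$,
\begin{equation}\label{e:eta}
\frac{\eta_t^{(l-1)}(z)}{(l-1)!}\longrightarrow\lim_{\delta\to0}\frac1{2\pi\ii}\oint_{|w|=\delta}\frac{\phi_w}{w^l}\,dw=l\,a_{jl}(\phi).
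\end{equation}

Take a circle of radius $r/(2C)$ around $z_{ji}$. On it $\del_z\phi_t=\eta_t+O(r^{2\beta-1})$, by scaling. The same argument applies to the bounded function $\log\rho_t-\sum_ib_{ji}\log|z-z_{ji}|^2$. It shows that on this circle $(\log\rho_t)_z$ is the sum of $\sum_ib_{ji}/(z-z_{ji})$, a bounded function holomorphic on $|z|<2Cr$, and $O(r^{2\beta-1})$. Moreover
\[
\oint\del_z^2\phi_t\,dz=-\oint\del_z\del_{\bar z}\phi_t\,d\bar z=O(r^{2\beta-1}).
\]
The residue of $q_{\phi_t}/dz$ at $z_{ji}$ is therefore $-b_{ji}\eta_t(z_{ji})+O(r^{2\beta-1})$.

These residues vanish, so $\eta_t(z_{ji})=O(r^{2\beta-1})$ for $i\le m_j$. The divided difference of $\eta_t$ at $l$ of these points is then $O(r^{2\beta-l})$, which tends to zero. By \eqref{e:eta} it also tends to $l\,a_{jl}(\phi)$. Thus $a(\phi)=0$, contradicting Lemma \ref{l:bochner}.
\end{proof}

\section{A rigid torus}
We first find a torus with one cone point at which the map to Teichm\"uller space folds. We then add a second cone point in an extremal position.

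Identify the tori $\CC/(\ZZ+\tau\ZZ)$ for nearby $\tau$ by a smooth family of diffeomorphisms which fix $0$ and are conformal near it. Let $h_\tau$ be the flat metric of area $1$; integrals in this section use its area form. Let $G_x$ be the Green function, with $\Delta G_x=\delta_x-1$ and $\int G_x=0$. A metric with angle parameters $\beta$ at $0$ and $1-\epsilon/2$ at $x_1,x_2$ has the form $We^{2u}h_\tau$, where
\[
W=\exp\big(-4\pi(\beta-1)G_0+2\pi\epsilon(G_{x_1}+G_{x_2})\big).
\]
It is spherical when
\[
\mathcal N(u):=\Delta u+2\pi(\beta-1-\epsilon)-We^{2u}=0 .
\]
For $\beta$ near $4$ and $\epsilon$ small, $\mathcal N$ maps $W^{2,2}$ to $L^2$ for all $x_1,x_2$, distinct or not. Let $\calS_\beta$ be the set of solutions $(u,\tau)$ with $\epsilon=0$. By Lemma \ref{l:parity} these metrics are non-coaxial.

\begin{lemma}\label{l:fold}
For some $\beta$ close to $4$, there is a point near which $\calS_\beta$ is a transversally cut out surface, and at which $\tau:\calS_\beta\to\CC$ has a fold.
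\end{lemma}
\begin{proof}
For nonzero $\phi\in E_2$, the differential $q_\phi$ has at most one simple pole, so it is a nonzero constant times $dz^2$. It pairs nontrivially with some variation of $\tau$. By \eqref{e:pair}, $\calS_\beta$ is a transversally cut out surface, depending smoothly on $\beta$.

The Schwarzian derivative of the developing map, in the flat coordinate, is
\[
(\log\rho)_{zz}-\tfrac12(\log\rho)_z^2=-2\big(\tfrac{\beta^2-1}4\,\wp+c\big)
\]
for some $c\in\CC$. A tangent vector to $\calS_\beta$ with $\dot\tau=0$ is an element $\phi\in E_2$, and then $\dot c\,dz^2=-q_\phi$. So $(\tau,c)$ is an immersion.

Let $\tau_0=e^{2\pi\ii/3}$. The quotient of this torus by $\ZZ_6$ is a sphere with branch orders $2,3,6$. Pull back the double of the spherical triangle with angles $\pi/2,\pi/3,2\pi/3$. This gives a $\ZZ_6$-invariant point of $\calS_4$, near which we work.

For $\beta=4$ the equation $y''=(\frac{15}4\wp+c)y$ has no logarithmic solution at $0$. Insert $y=z^{-3/2}(1+y_2z^2+\cdots)$ and $\wp=z^{-2}+g_2z^2/20+\cdots$. This gives $y_2=-c/4$ and the classical relation $c^2=\frac34g_2(\tau)$; see \cite{CLW}. The function $g_2$ has a simple zero at $\tau_0$. Hence $c$ is a local coordinate on $\calS_4$, and so also on $\calS_\beta$ for $\beta$ near $4$. Writing $\tau=T_\beta(c)$, we have $T_4(c)=\tau_0+\kappa c^2+O(|c|^3)$ with $\kappa\ne0$.

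A change of basis of the lattice acts on $\calS_\beta$ near our point by
\[
(\tau,c)\mapsto\big(-1/(\tau+1),\,(\tau+1)^2c\big).
\]
It follows that $T_\beta(0)=\tau_0$, and that $dT_\beta(0)$ intertwines multiplication by $\tau_0$ with multiplication by $\bar\tau_0$. So $dT_\beta(0)$ is $c\mapsto\delta\bar c$, where $\delta\to0$ as $\beta\to4$. For $\beta\ne4$ the map $\phi\mapsto q_\phi$ embeds $E_2\otimes\CC$ in $\CC\,dz^2$, by Lemma \ref{l:bochner}. Then $\ell\le1$, so $\delta\ne0$.

Along a sequence $\beta\to4$, the maps $|\delta|^{-2}(T_\beta(|\delta|c)-\tau_0)$ converge smoothly to $\kappa c^2+e^{\ii\alpha}\bar c$ for some $\alpha$. After linear changes of coordinates this map is $c^2+2\bar c$, which has a fold at $c=-1$. Folds persist under small perturbations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
Let $(u_*,\tau_*)$ be such a fold point, with metric $\rho_*h_{\tau_*}$. Then $E_2=\RR\phi$, and we normalize $\int\phi^2=1$. For $(s,\tau,\epsilon)$ near $(0,\tau_*,0)$ and all $x_1,x_2$, the system
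\[
\mathcal N(u)=\Lambda\phi,\qquad\int(u-u_*)\phi=s
\]
has a unique solution $(u,\Lambda)$ near $(u_*,0)$. The function $\Lambda(s,\tau,\epsilon,x_1,x_2)$ and its derivative in $\epsilon$ are continuous. When $\epsilon=0$ it is a smooth function $\Lambda_0(s,\tau)$.

By Lemma \ref{l:fold}, at $(0,\tau_*)$ we have $\del_s\Lambda_0=0$, $d_\tau\Lambda_0\ne0$ and $\del_s^2\Lambda_0\ne0$. Changing the sign of $\phi$ if necessary, assume $\del^2_s\Lambda_0>0$. At the same point, since $\Delta\phi=2\rho_*\phi$,
\begin{equation}\label{e:eps}
\del_\epsilon\Lambda=-2\pi\int\phi\,\big(1+\rho_*(G_{x_1}+G_{x_2})\big)=-\pi\big(\phi(x_1)+\phi(x_2)\big).
\end{equation}
The maximum of $\phi$ is positive, because $\int\rho_*\phi=0$. It is not attained at $0$. Indeed $q_\phi$ is a nonzero constant, so by \eqref{e:modes} and \eqref{e:q} the function $\phi$ has a saddle there.

\medskip
\noindent\textbf{Step 1: The metric.} Choose $s_1$ small, with $\Lambda_0(s,\tau_*)>0$ for $0<|s|\le s_1$. Choose $\tau_1$ very close to $\tau_*$, with $\Lambda_0(s,\tau_1)>0$ for $|s|\le s_1$. Then fix a much smaller $\epsilon>0$. The continuous function
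\[
\mu(\tau)=\min_{|s|\le s_1,\ y\in M}\Lambda(s,\tau,\epsilon,y,y)
\]
is positive at $\tau_1$ and, by \eqref{e:eps}, negative at $\tau_*$. Fix a zero $\tau$ of $\mu$ on the segment between them, and a minimizer $(s_0,x)$.

Then $|s_0|<s_1$. By \eqref{e:eps}, $\phi(x)$ is as close as we like to $\max\phi$, so $x\ne0$. This gives a spherical metric $g$ with angle parameters $\beta$ at $0$ and $1-\epsilon$ at $x$. Let $u_0$ be the corresponding solution.

\medskip
\noindent\textbf{Step 2: Convergence of split metrics.} Suppose that $g$ splits conformally. After small translations, $g_n=W_ne^{2u_n}h_\tau$ has cone points $0$ and $y_n\pm d_n$, where $y_n\to x$ and $0\ne d_n\to0$. The area densities converge almost everywhere and have the same integral, so they converge in $L^1$. Thus $\Delta(u_n-u_0)\to0$ in $L^1$. Also $u_n\to u_0$ away from the cone points, so the mean of $u_n-u_0$ tends to zero.

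We use the Brezis--Merle inequality \cite{BM}: there are $c,C>0$ such that $\int\exp(c|\psi|/\|\Delta\psi\|_{L^1})\le C$ for all $\psi\neq 0$ of mean zero. It shows that $e^{2u_n}$ is bounded in every $L^q$. So the densities converge in $L^2$, and $u_n\to u_0$ in $W^{2,2}$. Hence $u_n$ solves our system with $\Lambda=0$ and with parameter $s_n\to s_0$.

\medskip
\noindent\textbf{Step 3: Comparison.} Let $u_n',W_n',\Lambda_n'$ correspond to the parameters $(s_n,\tau,\epsilon,y_n,y_n)$. Then $\Lambda'_n\ge\mu(\tau)=0$. Subtracting the two equations gives
\[
(\Delta-V_n)(u_n-u_n')-(W_n-W_n')e^{2u_n}=-\Lambda_n'\phi ,
\]
where $V_n=W_n'(e^{2u_n}-e^{2u_n'})/(u_n-u_n')$. The $V_n$ converge in $L^2$ to a function close to $2\rho_*$.

There is a unique $\phi_n$ with $(\Delta-V_n)\phi_n\in\RR\phi$ and $\int\phi_n\phi=1$. The $\phi_n$ converge uniformly to a function $\phi_\infty$ close to $\phi$, so $\phi_\infty(x)>0$. Since $\int(u_n-u_n')\phi=0$, pairing with $\phi_n$ gives
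\[
\Lambda_n'=\int\phi_ne^{2u_n}(W_n-W_n').
\]
In the flat coordinate centred at $y_n$, we have $W_n/W_n'=|1-d_n^2/z^2|^{-\epsilon}(1+O(|d_n|^2))$ near $y_n$. Elsewhere the ratio is $1+O(|d_n|^2)$. Rescaling by $d_n$, we obtain
\[
|d_n|^{2\epsilon-2}\Lambda_n'\longrightarrow C\,\phi_\infty(x)\int_\CC\big(|z^2-1|^{-\epsilon}-|z|^{-2\epsilon}\big)\,dA,\qquad C>0 .
\]
This integral converges absolutely. It is a positive multiple of the regularized area of the flat model with entries $1-\epsilon/2$ at $\pm1$, because the boundary term in that area is $\pi(1-\epsilon)L^{2-2\epsilon}+o(1)$. This model has $Q=\epsilon<1<P$. Its area is therefore negative, by Lemmas \ref{l:sign} and \ref{l:area}. So $\Lambda_n'<0$ for large $n$, a contradiction.
\end{proof}

\begin{thebibliography}{CLW}
\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).
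\bibitem[CLW]{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. 3 (2015).
\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).
\bibitem[Er]{Er} A. Eremenko, \emph{Co-axial monodromy}, arXiv:1706.04608.
\bibitem[Go]{Go} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).
\bibitem[KZ]{KZ} M. Karpukhin and X. Zhu, \emph{Spherical conical metrics and harmonic maps to spheres}, arXiv:2104.10304.
\bibitem[LV]{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, Springer, 1973.
\bibitem[Luo]{Luo} F. Luo, \emph{Monodromy groups of projective structures on punctured surfaces}, Invent. Math. 111 (1993).
\bibitem[LT]{LT} F. Luo and G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992).
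\bibitem[MW]{MW} R. Mazzeo and H. Weiss, \emph{Teichm\"uller theory for conic surfaces}, in Geometry, Analysis and Probability, Progr. Math. 310, Birkh\"auser, 2017.
\bibitem[MZ]{MZ} R. Mazzeo and X. Zhu, \emph{Conical metrics on Riemann surfaces, II: spherical metrics}, arXiv:1906.09720.
\bibitem[MP]{MP} G. Mondello and D. Panov, \emph{Spherical metrics with conical singularities on a 2-sphere: angle constraints}, Int. Math. Res. Not. (2016); arXiv:1505.01994.
\bibitem[MP2]{MP2} G. Mondello and D. Panov, \emph{On decorated representation spaces associated to spherical surfaces}, with an appendix by D. Mamaev, arXiv:2305.07160.
\bibitem[Po]{Po} J. Porti, \emph{Regenerating hyperbolic and spherical cone structures from Euclidean ones}, Topology 37 (1998).
\bibitem[Th]{Th} W. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998).
\bibitem[Tr]{Tr} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991).
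\bibitem[Ve]{Ve} W. Veech, \emph{Flat surfaces}, Amer. J. Math. 115 (1993).
\bibitem[XZ]{XZ} B. Xu and X. Zhu, \emph{Spectral properties of reducible conical metrics}, arXiv:1909.00546.
\bibitem[Zhu]{Zhu} X. Zhu, \emph{Rigidity of a family of spherical conical metrics}, New York J. Math. 26 (2020), 272--284.
\end{thebibliography}

\end{document}
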